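# A short proof of the Gan–Gross–Prasad branching law for the discrete series of U(p,q)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of He's description of the discrete spectrum of a discrete series of $U(p,q)$ restricted to $U(p-1,q)$, including multiplicity one. Tensoring with the standard representation lets us move one entry of the Harish-Chandra parameter, and the positivity of a norm forces the Gan–Gross–Prasad sign of that entry. When two entries meet, Mackey theory deletes them and exchanges the roles of the two groups. These two operations reduce the theorem to Weyl's branching law for compact unitary groups.

## 1. Introduction

Let $V$ be a Hermitian space of signature $(p,q)$, with $p\ge 1$ and $p+q=n+1$. Write $V=\mathbb Ce\oplus W$, where $\langle e,e\rangle=1$ and $W=e^\perp$. Put
$$G=U(V)=U(p,q),\qquad H=U(W)=U(p-1,q).$$
The discrete series of $G$ are the representations $D(\lambda,z)$, where $\lambda_1>\dots>\lambda_{n+1}$ lie in $\mathbb Z+\frac n2$ and $z\in\{\pm1\}^{n+1}$ has $p$ entries $+1$. Those of $H$ are the $D(\mu,t)$, where $\mu_1>\dots>\mu_n$ lie in $\mathbb Z+\frac{n-1}2$ and $t\in\{\pm1\}^n$ has $p-1$ entries $+1$.

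List the entries of $\lambda$ and $\mu$ together in decreasing order. Mark $\lambda_j$ by $+$ or $-$ according to $z_j$, and mark $\mu_i$ by $\oplus$ or $\ominus$ according to $t_i$. The two parameters satisfy the *GGP interlacing relation* if every pair of adjacent marks is one of
$$(\oplus +),\ (+\oplus),\ (-\ominus),\ (\ominus -),\ (+-),\ (-+),\ (\oplus\ominus),\ (\ominus\oplus).$$

**Theorem** (He [He]). *The discrete spectrum of $D(\lambda,z)|_H$ is the Hilbert direct sum of the $D(\mu,t)$ for which $(\lambda,z)$ and $(\mu,t)$ satisfy the GGP interlacing relation. Each occurs exactly once.*

### Previous work

The theorem is a case of the conjectures of Gross–Prasad [GP] and Gan–Gross–Prasad [GGP].

- He's proof computes two branching laws for certain modules $A_{\mathfrak q}(\lambda)$ of $U(n,n)$. It uses the explicit theta correspondences of Li, Paul and Paul–Trapa, together with estimates for matrix coefficients of the Weil representation.
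- Sun and Zhu [SZ] proved that the multiplicities are at most one. Beuzart-Plessis [BP] used a local trace formula to show that each tempered Vogan packet contains exactly one distinguished pair.
- Xue [X] proved the conjecture for all tempered packets of real unitary groups by theta lifting. Chen, Li and Ren [CLR] recently gave a proof based on the trace formula of [BP] and on endoscopy.
- Harris, Kobayashi and Speh [HKS] and Kobayashi and Speh [KS] showed that multiplicities of smooth symmetry breaking operators are stable under translation, as long as the parameter stays regular and the interleaving pattern is unchanged. Moreover, [KS] deduces vanishing when the pattern contains $(++)$ or $(--)$.

### What is new

The proof is new. It uses only the classical facts listed in §2. It needs no theta correspondence, trace formula, endoscopy, matrix coefficient estimates or prior multiplicity one theorem, and none of the results above is an input. Unlike [X] and [CLR], it treats only discrete series. There are two steps.

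1. **A unitary translation principle (Proposition 4).** On the $D(\mu,t)$-isotypic part, the natural map $D(\lambda,z)\to D(\lambda+\varepsilon_j,z)$ multiplies squared norms by
$$z_j\,\frac{\prod_i(\lambda_j+\frac12-\mu_i)}{\prod_{k\ne j}(\lambda_j-\lambda_k)}.$$
When this number is nonzero, the multiplicity is preserved, even on reaching a wall. The number cannot be negative if $D(\mu,t)$ occurs, and this is exactly the GGP condition on $z_j$.
2. **A recursion (Rule B in §5).** Two adjacent entries of $\lambda$ with opposite signs can be pushed together and deleted. Read forwards, this gives existence and multiplicity one. Read backwards, it transfers step 1 from $\lambda$ to $\mu$.

Several ideas are borrowed. The use of translation in this problem, with the same exceptional case $\lambda_j+\frac12=\mu_i$, comes from [HKS, KS]. Lemma 1 is in the style of the characteristic identities of Green and Gould [Gr, Go], and for compact groups the number above is a classical squared Wigner coefficient. Lemma 2 uses signature characters, as in Vogan [V]. The open orbit in §4 is familiar in work on the GGP conjectures, and the reciprocity used there goes back to Mackey [M]. He's induction also deletes two entries at a time, by a different mechanism.

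## 2. Classical facts

For unitary representations $\pi,\sigma$ of a group, with $\sigma$ irreducible, $[\pi:\sigma]\in\{0,1,\dots,\infty\}$ denotes the dimension of the space of bounded intertwining maps $\sigma\to\pi$. Induction is unitary induction.

Given $z$, choose an orthogonal basis $v_1,\dots,v_{n+1}$ of $V$ with $\langle v_k,v_k\rangle=z_k$. Let $V^\pm$ be the span of the $v_k$ with $z_k=\pm1$, and let $K=U(V^+)\times U(V^-)$. Let $T$ be the diagonal torus, with weights $\varepsilon_k$ on $V$, and let $W_K$ be the Weyl group of $K$. Take the roots $\varepsilon_k-\varepsilon_l$ with $k<l$ as positive, with half-sum $\rho$.

We now allow $\lambda_1\ge\dots\ge\lambda_{n+1}$, and write $D(\lambda,z)$ for the discrete series or limit of discrete series attached to $\lambda$ and this positive system. It is zero if $\lambda_k=\lambda_{k+1}$ and $z_k=z_{k+1}$ for some $k$. Otherwise it is irreducible and unitary, with infinitesimal character $\lambda$. We call $\lambda$ *regular* if its entries are distinct. Negating the Hermitian form identifies $U(p,q)$ with $U(q,p)$ and $D(\lambda,z)$ with $D(\lambda,-z)$. A general reference for these representations is [Kn, Chapters X and XII].

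**(F1) Characters** (Harish-Chandra; see [HC], [AS], [Kn]). On the regular elements of $T$, the character of $D(\lambda,z)$ is
$$\Theta_\lambda=(-1)^{pq}\,\frac{\sum_{w\in W_K}\operatorname{sgn}(w)\,e^{w\lambda-\rho}}{\prod_{k<l}(1-e^{\varepsilon_l-\varepsilon_k})}.$$
The sum of the characters of its $K$-types, with multiplicity, converges to a distribution on $K$. This distribution agrees with the character of $D(\lambda,z)$ on the $G$-regular elements of $K$.

**(F2) Translation** (Hecht–Schmid, Zuckerman; see [Z], [Kn]). For regular $\lambda$ there is an isomorphism of Harish-Chandra modules
$$D(\lambda,z)\otimes V\cong\bigoplus_{k=1}^{n+1}D(\lambda+\varepsilon_k,z).$$
This is the coherent continuation formula. The sum is direct because the $\lambda+\varepsilon_k$ are distinct and weakly dominant, and so are distinct infinitesimal characters.

**(F3) Schmid's identity** ([Kn, Chapter XII], [KZ]). Suppose that $\lambda_j=\lambda_{j+1}$ is the only repetition in $\lambda$, and that $z_j=-z_{j+1}$. Let $z'$ be $z$ with these two signs exchanged, and let $(\lambda^0,z^0)$ be $(\lambda,z)$ with both entries deleted. Then
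$$D(\lambda,z)\oplus D(\lambda,z')\cong\operatorname{Ind}_Q^G\big(\xi\boxtimes D(\lambda^0,z^0)\big).$$
Here $Q$ is the stabilizer of an isotropic line, with Levi factor $\mathbb C^\times\times U(p-1,q-1)$, and $\xi(y)=(y/|y|)^{2\lambda_j}$.

**(F4) Restriction of an induced representation** (Mackey [M]). If the $H$-orbit of the base point of $G/Q$ has full measure, then $(\operatorname{Ind}_Q^G\tau)|_H\cong\operatorname{Ind}_{H\cap Q}^H(\tau|_{H\cap Q})$ for every unitary representation $\tau$ of $Q$.

**(F5) The rules of Pieri and Weyl.** Let $F_\lambda$ and $F_\mu$ be the irreducible algebraic representations of $GL(V)$ and $GL(W)$ with regular infinitesimal characters $\lambda$ and $\mu$. Write $\mu\prec\lambda$ if $\lambda_1>\mu_1>\lambda_2>\dots>\mu_n>\lambda_{n+1}$. Then
$$F_\lambda\otimes V=\bigoplus_kF_{\lambda+\varepsilon_k},\qquad F_\lambda|_{GL(W)}=\bigoplus_{\mu\prec\lambda}F_\mu,$$
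where non-regular terms are omitted from the first sum.

## 3. Moving one entry

### An algebraic identity

Let $\mathfrak g=\mathfrak{gl}(V)$ and $\mathfrak h=\mathfrak{gl}(W)$, and let $Z(\mathfrak g)$ and $Z(\mathfrak h)$ be the centres of their enveloping algebras. The algebra $\mathcal A=U(\mathfrak g)\otimes\operatorname{End}V$ acts on $M\otimes V$ for every $\mathfrak g$-module $M$. Let $\Delta:U(\mathfrak g)\to\mathcal A$ be the diagonal action. Let $J\in\operatorname{End}V$ be the orthogonal projection onto $\mathbb Ce$, and put $J^\perp=1-J$.

Take matrix units $E_{rs}$, $0\le r,s\le n$, for a basis consisting of $e$ followed by a basis of $W$. The Casimir element $\Omega_G=\sum E_{rs}E_{sr}+|\rho|^2$ acts by $\sum\lambda_k^2$ in infinitesimal character $\lambda$. Define $\Omega_H$ in the same way, and put
$$X=\tfrac12(\Delta\Omega_G-\Omega_G\otimes1-1)=\tfrac n2+\sum_{r,s=0}^nE_{rs}\otimes E_{sr},$$
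$$Y=J^\perp XJ^\perp=\tfrac12(\Delta\Omega_H-\Omega_H\otimes1).$$
If $M$ has infinitesimal character $\lambda$, then $X$ acts by $\lambda_k$ on any submodule of $M\otimes V$ with infinitesimal character $\lambda+\varepsilon_k$. Likewise $Y$ acts by $\mu_i-\frac12$ on $F_\mu\subset F_{\mu-\varepsilon_i}\otimes W$.

By the Harish-Chandra isomorphism there are polynomials $a(u)\in Z(\mathfrak g)[u]$ and $b(u)\in Z(\mathfrak h)[u]$ that act in infinitesimal characters $\lambda$ and $\mu$ by
$$a(u)=\prod_{k=1}^{n+1}(u-\lambda_k),\qquad b(u)=\prod_{i=1}^n(u+\tfrac12-\mu_i).$$
We regard them as elements of $\mathcal A[u]$, letting $a$ act on the first factor and $b$ act **diagonally**, through $\Delta$. Their coefficients commute with $X$, $Y$ and $J$. So we may form the polynomials
$$A(u)=\frac{a(u)-a(X)}{u-X},\qquad B(u)=\frac{b(u)-b(Y)}{u-Y}.$$
Note that $B(u)$ commutes with $J$.

**Lemma 1.** *In $\mathcal A[u]$ we have* $\ A(u)J+B(u)J^\perp(u-X)=b(u)$.

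*Proof.* The algebra $U(\mathfrak g)$ acts faithfully on the regular functions on $GL(V)$, hence on $\bigoplus_\lambda F_\lambda$. All terms of the identity commute with $\Delta\mathfrak h$. It therefore suffices to check the identity, for generic $u\in\mathbb C$, on each space
$$S=\operatorname{Hom}_{\mathfrak h}(F_\mu,F_\lambda\otimes V).$$
By (F5):

- $X$ has simple eigenvalues on $S$, namely the $\lambda_k$ with $\mu\prec\lambda+\varepsilon_k$.
- $Y$ has simple eigenvalues on $J^\perp S=\operatorname{Hom}_{\mathfrak h}(F_\mu,F_\lambda\otimes W)$, namely the $\mu_i-\frac12$ with $\mu-\varepsilon_i\prec\lambda$.
- $JS=\operatorname{Hom}_{\mathfrak h}(F_\mu,F_\lambda)$ is a line if $\mu\prec\lambda$, and is zero otherwise.

In particular $a(X)=0$ on $S$ and $b(Y)=0$ on $J^\perp S$. On $J^\perp S$ the left side of the identity is thus $B(u)(u-Y)=b(u)$, as required.

It remains to treat the case $\mu\prec\lambda$, where $JS=\mathbb Cs_0$. In this case $\lambda_1$ is an eigenvalue of $X$. The eigenvalue $\lambda_{i+1}$ of $X$ is missing exactly when $\lambda_{i+1}=\mu_i-\frac12$, and this is also exactly when the eigenvalue $\mu_i-\frac12$ of $Y$ is missing. The missing factors cancel, so
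$$\frac{\det(u-Y\mid J^\perp S)}{\det(u-X\mid S)}=\frac{b(u)}{a(u)}.$$
Put $s=(u-X)^{-1}s_0$. Cramer's rule gives $Js=\frac{b(u)}{a(u)}s_0\neq0$, so $S=J^\perp S\oplus\mathbb Cs$. Now $J^\perp(u-X)s=0$. Since $A(u)=a(u)(u-X)^{-1}$ on $S$, we also have $A(u)Js=b(u)s$. So the identity holds on $s$. ∎

### The sign of the Hermitian form

Give $D(\lambda,z)\otimes V$ the product of the inner product on $D(\lambda,z)$ and the Hermitian form on $V$. This form is nondegenerate and invariant. Casimir operators are symmetric for invariant forms, so $X$ is symmetric.

**Lemma 2.** *For regular $\lambda$, the form is definite of sign $z_k$ on the summand $D(\lambda+\varepsilon_k,z)$ in* (F2).

*Proof.* The summands are the eigenspaces of $X$ for the distinct real eigenvalues $\lambda_k$. Hence they are mutually orthogonal and nondegenerate. Each nonzero summand is irreducible and unitarizable, so by Schur's lemma the form is definite on it, of some sign $\delta_k$. For a zero summand put $\delta_k=z_k$.

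The form is also positive on $D(\lambda,z)\otimes V^+$ and negative on its orthogonal complement $D(\lambda,z)\otimes V^-$. Compute the signature of each (finite-dimensional) $K$-isotypic subspace from these two decompositions. By (F1) we obtain, on the regular elements of $T$,
$$\sum_k\delta_k\Theta_{\lambda+\varepsilon_k}=\Theta_\lambda\cdot\sum_kz_ke^{\varepsilon_k}=\sum_kz_k\Theta_{\lambda+\varepsilon_k}.$$
The second equality holds because $\sum z_ke^{\varepsilon_k}$ is $W_K$-invariant. The characters of the nonzero summands have nonzero numerators with disjoint sets of exponents, so they are linearly independent. Hence $\delta_k=z_k$. ∎

### Comparing multiplicities

**Lemma 3.** *Let $\pi_1,\pi_2$ be unitary representations of $H$. Let $\mathcal D\subset\pi_1$ be a dense subspace of smooth vectors, stable under $H$ and under $\pi_1(C_c^\infty(H))$. Let $C\in Z(\mathfrak h)$, and let $\phi:\mathcal D\to\pi_2$ be an $H$-equivariant linear map with*
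$$\|\phi v\|^2=(Cv,v)\qquad(v\in\mathcal D).$$
*Suppose $C$ acts on an irreducible unitary representation $\sigma$ by a scalar $\gamma\ne0$. Then $[\pi_1:\sigma]\le[\pi_2:\sigma]$. If $[\pi_1:\sigma]\ne0$, then $\gamma>0$.*

*Proof.* We first show that $(Cv,v)\ge0$ for every smooth vector $v$ of $\pi_1$. For $f\in C_c^\infty(H)$, the operators $\pi_1(f)$ and $C\pi_1(f)$ are bounded. So the inequality $(C\pi_1(f)v,\pi_1(f)v)\ge0$ extends from $v\in\mathcal D$ to all $v$. For smooth $v$ we have $C\pi_1(f)v=\pi_1(f)Cv$, and we let $f$ run through an approximate identity.

Let $E$ be the orthogonal projection onto the $\sigma$-isotypic subspace $\mathcal E$ of $\pi_1$. We may assume $\mathcal E\ne0$. Since $C=\gamma$ on the smooth vectors of $\mathcal E$, we get $\gamma>0$. The projection $E$ preserves smooth vectors and commutes with $C$. So for $v\in\mathcal D$,
$$\|\phi v\|^2=\gamma\|Ev\|^2+\big(C(1-E)v,(1-E)v\big)\ge\gamma\|Ev\|^2 .$$
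Thus $\phi v\mapsto Ev$ is well defined and extends to a bounded $H$-map $\overline{\phi(\mathcal D)}\to\mathcal E$ with dense image. Its adjoint is an injective bounded $H$-map $\mathcal E\to\pi_2$. Composition with it embeds $\operatorname{Hom}_H(\sigma,\pi_1)$ in $\operatorname{Hom}_H(\sigma,\pi_2)$. ∎

**Proposition 4.** *Let $\lambda$ be regular, let $\sigma=D(\mu,t)$ be a discrete series of $H$, and suppose that $\lambda_j+\frac12$ is not an entry of $\mu$. Then*
$$[D(\lambda,z)|_H:\sigma]=[D(\lambda+\varepsilon_j,z)|_H:\sigma],$$
*whether or not $\lambda+\varepsilon_j$ is regular. If this multiplicity is nonzero, then $z_j=(-1)^N$, where $N$ is the number of entries of $\lambda$ and $\mu$ that exceed $\lambda_j$.*

*Proof.* Let $\mathcal M=D(\lambda,z)^\infty\otimes V$, with its continuous invariant form $\langle\ ,\ \rangle$. Put
$$c=\prod_{k\ne j}(\lambda_j-\lambda_k),\qquad P=\frac1c\prod_{k\ne j}(X-\lambda_k).$$
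On $\mathcal M$ we have $A(\lambda_j)=cP$. By (F2) and the density of the $K$-finite vectors, $P$ is a symmetric $G$-equivariant projection onto the $\lambda_j$-eigenspace of $X$.

By Lemma 2 and expansion in $K$-types, $z_j\langle\ ,\ \rangle$ is an inner product on $P\mathcal M$. The completion is a unitary representation with the same $K$-finite vectors, so it is $D(\lambda+\varepsilon_j,z)$. On the other hand, $J$ is a symmetric $H$-equivariant projection, and $\langle\ ,\ \rangle$ is an inner product on $J\mathcal M=D(\lambda,z)^\infty\otimes e$, with completion $D(\lambda,z)|_H$. Write $(\ ,\ )$ for both inner products.

Set $u=\lambda_j$ in Lemma 1. Multiplying on the left by $J$, or on the right by $P$, kills the second term. This gives
$$c\,JPJ=b(\lambda_j)J,\qquad c\,PJP=b(\lambda_j)P.$$
Put $C=z_j\,b(\lambda_j)/c\in Z(\mathfrak h)$. For $v\in J\mathcal M$ and $x\in P\mathcal M$ we obtain
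$$\|Pv\|^2=z_j\langle JPJv,v\rangle=(Cv,v),\qquad\|Jx\|^2=\langle PJPx,x\rangle=(Cx,x).$$
The element $C$ acts on $\sigma$ by
$$\gamma=z_j\,\frac{\prod_i(\lambda_j+\frac12-\mu_i)}{\prod_{k\ne j}(\lambda_j-\lambda_k)}\neq0 .$$
Lemma 3, applied to $P:J\mathcal M\to P\mathcal M$ and to $J:P\mathcal M\to J\mathcal M$, shows that the two multiplicities are equal, and that $\gamma>0$ if they are nonzero. Finally, each $\mu_i$ lies in $\lambda_j+\frac12+\mathbb Z$ and differs from $\lambda_j+\frac12$. So $\lambda_j+\frac12-\mu_i$ is negative exactly when $\mu_i>\lambda_j$, and the sign of $\gamma$ is $z_j(-1)^N$. ∎

## 4. When two entries meet

**Proposition 5.** *In the situation of* (F3), *let $L=U(p-1,q-1)\subset H$. For every discrete series $\sigma$ of $H$,*
$$[D(\lambda,z)|_H:\sigma]+[D(\lambda,z')|_H:\sigma]=[\sigma|_L:D(\lambda^0,z^0)].$$

*Proof.* Put $\tau=D(\lambda^0,z^0)$. Choose $f\in W$ with $\langle f,f\rangle=-1$, and let $Q$ be the stabilizer of the isotropic line $\mathbb C(e+f)$. Then $G/Q$ is the manifold of isotropic lines in $V$. The lines contained in $W$ form a null set. Every other isotropic line is spanned by $e+f'$ for a unique $f'\in W$ with $\langle f',f'\rangle=-1$. By Witt's theorem these lines form a single $H$-orbit.

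The stabilizer $H\cap Q$ is $L=U(\{e,f\}^\perp)$, which is the unitary factor of a Levi subgroup of $Q$. By (F3) and (F4), the left side of the proposition is therefore $[\operatorname{Ind}_L^H\tau:\sigma]$.

Let $H\times L$ act on $L^2(H)$ by left and right translation. We count the multiplicity of $\sigma\boxtimes\bar\tau$ in two ways, using Schur orthogonality for the discrete series $\sigma$ and $\tau$.

- The $\sigma$-isotypic part for $H$ is $\sigma\boxtimes(\bar\sigma|_L)$. So the multiplicity is $[\sigma|_L:\tau]$.
- We have $L^2(H)=\operatorname{Ind}_L^HL^2(L)$, with the right action of $L$ taking place in the fibre $L^2(L)$. The $\bar\tau$-isotypic part for $L$ is thus $(\operatorname{Ind}_L^H\tau)\boxtimes\bar\tau$. So the multiplicity is $[\operatorname{Ind}_L^H\tau:\sigma]$. ∎

## 5. Proof of the theorem

A discrete series of $G$ embeds in $L^2(G)$, and $L^2(G)|_H$ is a multiple of $L^2(H)$. So every irreducible subrepresentation of $D(\lambda,z)|_H$ is a discrete series of $H$. It remains to compute the multiplicities.

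### Words

A *word of rank $n$* is a list of numbers $x_1>\dots>x_{2n+1}$ carrying signs $s_1,\dots,s_{2n+1}$, such that:

- $n+1$ of the numbers lie in $\mathbb Z+\frac n2$ (the *major* entries), and $n$ lie in $\mathbb Z+\frac{n-1}2$ (the *minor* entries);
- $n+1$ of the signs are $+$, and $n$ are $-$.

A pair of discrete series $D(\lambda,z)$, $D(\mu,t)$ gives a word: the major entries are the $\lambda_j$ with signs $z_j$, and the minor entries are the $\mu_i$ with the **opposite** signs $-t_i$. Every word $w$ of rank $n$ comes from exactly one such pair, for exactly one signature $(p,q)$ with $p\ge1$ and $p+q=n+1$. Put
$$m(w)=[D(\lambda,z)|_H:D(\mu,t)].$$

The eight pairs in the GGP relation say precisely that adjacent signs in $w$ are opposite. As there is one more $+$ than $-$, this means that $s_r=(-1)^{r-1}$ for all $r$. Call such a word *alternating*. We must show that $m(w)=1$ if $w$ is alternating, and that $m(w)=0$ otherwise.

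We use two rules, valid in every rank.

**Rule A.** *Suppose that no entry of $w$ lies in $(x_r,x_r+1]$. Then replacing $x_r$ by $x_r+1$ does not change $m(w)$. If moreover $m(w)\ne0$, then $s_r=(-1)^{r-1}$.*

**Rule B.** *Suppose that $x_r$ and $x_{r+1}$ are both major and have opposite signs. Let $w'$ be $w$ with these two signs exchanged, and let $w^0$ be $w$ with both entries deleted. Then*
$$m(w)+m(w')=m(w^0).$$

*Proof of Rule A for a major entry.* This is Proposition 4.

*Proof of Rule B.* The two entries are $\lambda_j>\lambda_{j+1}$, with no entry of $\mu$ between them. By Proposition 4 we may raise $\lambda_{j+1}$ one step at a time until it equals $\lambda_j$, without changing either multiplicity on the left. Proposition 5 then gives
$$m(w)+m(w')=[D(\mu,t)|_L:D(\lambda^0,z^0)].$$
Negate the Hermitian form on $W$. The pair $H\supset L$ becomes $U(q,p-1)\supset U(q-1,p-1)$, and the two representations become $D(\mu,-t)$ and $D(\lambda^0,-z^0)$. In their word, $\mu$ carries the signs $-t$ and $\lambda^0$ carries the signs $z^0$. That word is $w^0$. Note that major and minor entries have changed roles.

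*Proof of Rule A for a minor entry.* Put two numbers from $x_r+\mathbb Z$, both larger than $x_1+1$, in front of $w$. Give them the signs $(+,-)$ or $(-,+)$. This produces two words $w^+$ and $w^-$ of rank $n+1$, in which the two new entries and $x_r$ are all major. Rule B gives
$$m(w)=m(w^+)+m(w^-),$$
both before and after $x_r$ is raised. The entry $x_r$ has position $r+2$ in $w^\pm$. So both assertions follow from the major case.

### Vanishing

Suppose that $m(w)\ne0$. Raise $x_1,x_2,\dots,x_{2n+1}$ by $1$, in this order. When the turn of $x_r$ comes, all larger entries exceed $x_r+1$, so Rule A applies. The multiplicity stays nonzero throughout, and $s_r=(-1)^{r-1}$ for every $r$. Hence $w$ is alternating.

### Existence and multiplicity one

Let $w$ be alternating of rank $n$. We prove $m(w)=1$ by induction on $n$.

Suppose that no two major entries are adjacent; this includes the case $n=0$. Then the major entries occupy the positions $1,3,\dots,2n+1$, so they all have sign $+$. Thus $G=U(n+1)$, $H=U(n)$ and $\mu\prec\lambda$. Weyl's rule (F5) gives $m(w)=1$.

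Otherwise two major entries are adjacent. They have opposite signs, so Rule B applies. The word $w'$ is not alternating, so $m(w')=0$. The word $w^0$ is alternating of rank $n-1$. Therefore $m(w)=m(w^0)=1$. ∎
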